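\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\cross}{\mathtt{cross}}

\begin{document}
\title{Linear time computation of intersection numbers\\ of compressed curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the geometric intersection number of two multicurves on a punctured orientable surface, given by their normal coordinates, can be computed deterministically with a number of arithmetic operations that is linear in the number of bits of the input. The surface is part of the input, and the working space is $O(n)$ integers for a triangulation with $n$ triangles. Earlier algorithms either treated the surface as fixed or were only known to be polynomial in its size. We obtain the result by reading the coordinates as two run-length encoded Burrows-Wheeler transforms and counting the crossings that merging them would reveal. We also show that the same bound holds on closed surfaces when the multicurves are given by Dehn-Thurston coordinates.
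\end{abstract}

\section{Introduction}
Normal coordinates are the standard way to describe a simple curve on a surface to a computer. One triangulates the surface and records how many times the curve crosses each edge. This description is compressed. A curve that makes $N$ crossings with a triangulation of $n$ triangles takes $O(n\log N)$ bits\footnote{All logarithms are binary.}, so following it step by step can take exponential time. The basic quantity attached to two curves $\alpha$ and $\beta$ is their geometric intersection number $i(\alpha,\beta)$, the least number of crossings between curves isotopic to them. It determines adjacency in the curve graph, and it is the main primitive in algorithms for the word problem in mapping class groups~\cite{Dyn22,BS25}.

Let $b$ be the number of bits in the coordinates of the two curves. Schaefer, Sedgwick and \v{S}tefankovi\v{c}~\cite{SSS08} gave the first algorithm for $i(\alpha,\beta)$ that is polynomial in $b$, using word equations and straight-line programs. Bell and Webb~\cite{BW16} gave another, based on simplifying the triangulation. On a fixed surface, Dynnikov~\cite{Dyn22} obtained quadratic time, and Bell and Schleimer~\cite{BS25} quasi-linear time, with constants that depend on the surface. Lackenby's algorithm~\cite{Lac24} is polynomial in $n$ and $\log N$ together, and it also handles closed surfaces and arcs.

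To our knowledge, no bound close to linear is known when the surface is part of the input. Even for the easier problem of counting the components of a single multicurve, the tracing algorithm of Erickson and Nayyeri~\cite{EN13}, which follows earlier work of Agol, Hass and Thurston~\cite{AHT06}, uses $O(nb)$ arithmetic operations.

Our main result is that $O(b)$ arithmetic operations on integers of $O(\log N)$ bits suffice to compute $i(\alpha,\beta)$ on any punctured orientable surface (Theorem~\ref{theo:main}). The algorithm is deterministic, it stores $O(n)$ integers, and its constants do not depend on the surface. When the coordinates fit in machine words, it runs in $O(b)$ time on a word RAM. We prove the same bound for closed surfaces in Dehn-Thurston coordinates (Theorem~\ref{theo:closed}).

Two limits should be noted. First, we do not treat arcs, or normal coordinates on a closed surface, where a curve may slide across the vertices of the triangulation. For these we do not improve on~\cite{Lac24}. Second, our bit complexity is $O(b)$ times the cost of one operation on $O(\log N)$ bits. For a fixed surface and very long coordinates, the bound of~\cite{BS25} remains better.

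\section{Organization and overview of the techniques}
Our starting point is Belazzougui's method for merging two Burrows-Wheeler transforms~\cite{Bel14}. It calls a node of the common suffix tree \emph{hybrid} if the node has suffixes from both sets. A hybrid node is represented by two intervals, one in each transform, cut into sub-intervals by its children. Taking the Weiner links of these sub-intervals and merging the two resulting lists produces further hybrid nodes, and no comparison of individual suffixes is ever needed. Following Hon, Sadakane and Sung~\cite{HSS09}, the method is applied to a sequence of texts whose characters are blocks of the original text. The lengths of these texts form a geometric series, so the total time is linear.

This fits our problem for the following reason. The strands of a simple curve that cross an edge are sorted by their itineraries, so normal coordinates are a run-length encoded Burrows-Wheeler transform of the curve. Two curves are forced to cross exactly where they run together for a while and leave in the opposite order from the one in which they arrived. This criterion goes back to Birman and Series~\cite{BS84} and Cohen and Lustig~\cite{CL87}. Each such event is visible at a hybrid node, as a disagreement between the order of the Weiner links and the order of the children.

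There can be exponentially many hybrid nodes, so we cannot visit them one at a time. The adaptive merging of run-length transforms in~\cite{Gag26} does not help either, as its time depends on a sum of longest common prefix lengths. We therefore keep the step that processes one hybrid node, but go through the block texts in the opposite direction, from short blocks to long ones, and never expand a run. At each level we keep $O(n)$ nodes and count the crossings that the next level will no longer see.

Several ingredients come from elsewhere. Replacing a permutation of intervals by a first-return map is Rauzy's induction~\cite{Rau79}, and skipping a spiral with one division is done in~\cite{AHT06,EN13}. Dynnikov~\cite{Dyn22} simplifies two train tracks simultaneously in order to count their crossings. Choosing the blocks by a cut of the alphabet, with repeated letters treated apart, is the idea of Je\.z's recompression~\cite{Jez15}. A single run-length transform was recently treated as an interval exchange in~\cite{MUS26}, to obtain suffix array values without walking through the text. What we add is a way to shrink two systems together that preserves their crossings, keeps their joint size linear, and costs each coordinate a constant amount per bit.

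Section~\ref{sec:prelim} gives the definitions. Section~\ref{sec:nlogN} presents the basic operations and an algorithm with $O(n\log N)$ operations. Section~\ref{sec:linear} reduces this to $O(b)$. Section~\ref{sec:applications} gives applications, with the details for closed surfaces in Appendix~\ref{sec:closed}. Each lemma is stated right after the argument that proves it.

\section{Background and preliminaries}
\label{sec:prelim}
We write $x_e$ and $y_e$ for the coordinates of $\alpha$ and $\beta$ on an edge $e$, and we set
$$N=n+\sum_e(x_e+y_e),\qquad b=\sum_e\log(2+x_e+y_e).$$
Up to a constant factor, $b$ is the number of bits needed to write the coordinates, and $n\leq b$. We use a RAM whose cells hold integers of $O(\log N)$ bits. An \emph{operation} is a memory access, comparison, addition, subtraction, multiplication or integer division.

\subsection{Curves on surfaces}
\subsubsection{Normal coordinates}
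Let $S$ be a compact oriented surface whose boundary circles we regard as punctures, given by an ideal triangulation with $n$ triangles. We work with the dual graph $\Gamma$. It has $n$ vertices of degree three, each with a cyclic order on its half-edges. The surface is a thickening of $\Gamma$, with a disk for each vertex and a band for each edge.

A \emph{multicurve} is a finite union of disjoint simple closed curves, none of them contractible. It can be isotoped to run along the bands without U-turns. Its normal coordinate $x_e$ is then the number of its strands in the band of $e$. At a vertex with half-edges $e,f,g$, exactly $(x_e+x_f-x_g)/2$ strands pass between $e$ and $f$. Since strands do not cross, the coordinates determine the multicurve.

\subsubsection{Intersection numbers}
\label{sec:linked}
We use the following standard facts (see~\cite[Chapter 1]{FM12}). Give $S$ a hyperbolic metric in which the boundary, if any, is geodesic. Every lift of a non-contractible closed curve to the universal cover has two ends on the circle at infinity. Two such lifts have either both ends or no end in common. They are \emph{linked} if their four ends are distinct and alternate on the circle. Because geodesics are in minimal position, $i(\alpha,\beta)$ is the number of $\pi_1(S)$-orbits of linked couples formed by a lift of a component of $\alpha$ and a lift of a component of $\beta$.

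\subsection{Band graphs}
\subsubsection{Slots}
A \emph{band graph} is a directed multigraph, with loops allowed and no isolated vertex, together with the following data.
\begin{enumerate}
\item Every vertex has a linear order on its in-edges and a linear order on its out-edges.
\item Every edge $e$ has a red weight $x(e)$ and a blue weight $y(e)$. They are non-negative integers, not both zero.
\item At every vertex $v$, the in-edges and the out-edges have the same total red weight $x(v)$ and the same total blue weight $y(v)$.
\end{enumerate}
We call $w=x+y$ the \emph{weight} of an edge or vertex. The two orders are stored as doubly linked lists, and $\deg(v)$ is their total length.

A vertex $v$ has red \emph{slots} $1,\ldots,x(v)$. Its out-edges, taken in order, cut these slots into consecutive intervals of lengths $x(e)$, and so do its in-edges. Every slot thus has one in-edge and one out-edge. The \emph{red permutation} sends the $j$th slot in the interval of $e$ at the tail of $e$ to the $j$th slot in the interval of $e$ at its head. Iterating it traces a \emph{strand}. Blue slots and strands are defined in the same way.

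The definition gives the \emph{order property}. Two slots of the same color at the same vertex keep their relative order, and stay adjacent if they were adjacent, as long as their strands follow the same edges. When the strands part, the smaller slot takes the earlier edge. The same holds going backwards.

\subsubsection{Relation to the Burrows-Wheeler transform}
By the order property, the red slots of a vertex are sorted by their forward itineraries. Their in-edges, which are the preceding characters, form a Burrows-Wheeler transform with one run per edge.\footnote{In the language of~\cite{GMS17}, each color is a Wheeler graph whose parallel edges are stored as multiplicities. We use no result about such graphs.} A vertex with slots of both colors plays the part of a hybrid node of~\cite{Bel14}. Its two ranges of slots are the two intervals, its out-edges are the children, and its in-edges are the Weiner links.

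\subsubsection{Matches}
A \emph{pair} consists of a red slot and a blue slot at the same vertex. If the two slots have the same out-edge, their images form another pair, the \emph{successor} of the first. The successor map is injective, so it splits the pairs into cycles and maximal finite sequences. We call the finite sequences \emph{matches}.

The first pair of a match has two different in-edges, and the last pair has two different out-edges. The match is \emph{crossing} if the red edge comes before the blue edge at exactly one of these two ends. We write $\cross(G)$ for the number of crossing matches in a band graph $G$.

\subsubsection{Excess}
The red in-degree of a vertex counts its in-edges of positive red weight. The red out-degree and the blue degrees are defined similarly. The \emph{excess} $\delta(v)$ is the sum, over the colors present at $v$, of
$$(\text{in-degree in that color}-1)+(\text{out-degree in that color}-1).$$
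A vertex is \emph{thin} if $\delta(v)=0$. We have $\deg(v)\leq\delta(v)+4$, $\delta(v)\leq2\deg(v)$ and $\delta(v)\leq 2w(v)-2$. The \emph{total excess} $\sum_v\delta(v)$ is twice the sum, over the two colors, of the number of edges minus the number of vertices that carry the color.

\section{Computation in $O(n\log N)$ operations}
\label{sec:nlogN}
We first turn the two multicurves into a band graph. We then show how to remove a vertex while keeping track of the crossings. Finally we arrange the removals in rounds, each of which reduces the weight by a constant factor.

\subsection{From curves to band graphs}
\label{sec:reduction}
We build a band graph $G$ with one vertex for each directed edge of $\Gamma$. Each directed edge can be continued by a left turn or a right turn, and each turn becomes an edge of $G$. Its red and blue weights are the numbers of strands of $\alpha$ and of $\beta$ that pass through the corresponding corner. Among out-edges, the left turn comes first. Among in-edges, the one that arrives from the left comes first. Edges and vertices of weight zero are dropped.

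We identify the red slots of a vertex with the strands of $\alpha$ in its band, numbered from left to right in the direction of travel. Since $\alpha$ does not cross itself, the strands that turn left come first, the strands that arrive from the left come first, and strands that make the same turn keep their order. The red permutation therefore moves a strand to the next band along $\alpha$. The same holds for blue and $\beta$.

Pairs now correspond to $\pi_1(S)$-orbits of triples made of a lift of $\alpha$, a lift of $\beta$ and a directed edge common to both. The preimage of $\Gamma$ in the universal cover is a tree, and the lifts follow bi-infinite paths in it. Two lifts thus meet in a connected set. If this set is not empty it contains an edge, because vertices have degree three. There are three cases.
\begin{enumerate}
\item The lifts are disjoint. They are not linked and give no pair.
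\item They share an infinite path. They have a common end, so they are not linked, and their pairs belong to no finite match.
\item They share a finite path. They are linked if and only if the red lift arrives on one side of the blue lift and leaves on the other. No nontrivial deck transformation preserves a finite path, so the orbit of the couple gives exactly two matches, one for each direction. These are crossing if and only if the lifts are linked.
\end{enumerate}
Together with Section~\ref{sec:linked}, this proves the following.

\begin{lemma}
\label{lemma:reduction}
From the normal coordinates of $\alpha$ and $\beta$ we can build, in $O(n)$ operations, a band graph $G$ with $\cross(G)=2\,i(\alpha,\beta)$. Each edge $e$ of $\Gamma$ gives at most two vertices of $G$, of weight $x_e+y_e$ and degree at most four.
\end{lemma}

\subsection{Removing and adding a vertex}
Let $v$ be a vertex of a band graph $G$. Start from a slot at another vertex, and follow its strand until it is next at a vertex other than $v$. We call the resulting walk a \emph{passage}. It is either a single edge not incident with $v$, or an edge into $v$, followed by zero or more loops and by an edge out of $v$.

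The graph $G/v$ has the vertices of $G$ other than $v$, and one edge for each distinct passage. The red weight of this edge is the number of red slots that start the passage, and likewise for blue. No passage is a proper prefix of another. So two passages from the same vertex have a first position where they differ, and there they take two out-edges of one vertex. We order the passages as those two edges are ordered. Passages into the same vertex are ordered in the same way, reading from the back.

By the order property, the slots of one color that start a given passage are consecutive, these groups come in the order just defined, and the same holds at the far end. The order inside a group is preserved along the passage. Hence $G/v$ is a band graph, and its permutations are those of $G$ with the slots of $v$ skipped.

\paragraph{Crossings.}
The pairs of $G/v$ are the pairs of $G$ that are not at $v$. Take such a pair. If its two slots start the same passage, its successors in $G$ follow that passage, and the next one outside $v$ is its successor in $G/v$. Otherwise its match in $G$ stops where the two passages first differ, which is at the pair itself or at $v$. The two out-edges there are ordered as the passages are. The same argument applies backwards.

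So the matches of $G$ that have a pair outside $v$ correspond one-to-one to the matches of $G/v$, and crossing matches correspond to crossing matches. We write $c(v)$ for the number of crossing matches all of whose pairs are at $v$.

\paragraph{Excess.}
Suppose that red is present at $v$, with out-degree $q$ (loops included) and with $p$ in-edges that are not loops. The removal deletes one red vertex and $p+q$ red edges. We claim that it creates at most $p+q-1$ red edges.

Consider two adjacent red slots that enter $v$ by the same edge. If they follow different passages, they reach, still adjacent, the two sides of a boundary between two red out-edges of $v$. There are $q-1$ such boundaries. Each is reached in this way at most once, since the slot just before it lies on at most one traversal of a passage. The $p$ entering intervals are therefore cut at most $q-1$ times, which proves the claim. The same holds for blue, so the total excess does not increase.

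At any other vertex, each red edge is replaced by at least one red passage, and different edges give different passages. If $v$ is thin, each is replaced by exactly one. Again the same holds for blue.

\begin{lemma}
\label{lemma:remove}
We have $\cross(G)=\cross(G/v)+c(v)$. Removing $v$ does not increase the total excess. Every other vertex keeps its weight, and its excess does not decrease. If $v$ is thin, the other excesses are unchanged.
\end{lemma}

We also need an inverse operation. To \emph{bundle} a nonempty group of consecutive in-edges of $v$, we redirect them, in the same order, to a new vertex $u$. We then add one edge from $u$ to $v$, which takes the place of the group and carries its red and blue weights. Out-edges are bundled symmetrically. To \emph{subdivide} an edge is to bundle it alone.

Removing $u$ gives back the original graph. Moreover $c(u)=0$, because $u$ has a single out-edge or a single in-edge, and no loop. Each color in the group gains one edge and one vertex.

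\begin{lemma}
\label{lemma:bundle}
Bundling a group of edges at $v$ takes a number of operations linear in the size of the group. It preserves $\cross(G)$, the total excess, and the excess of every old vertex other than $v$.
\end{lemma}

\subsection{Three cheap removals}
We now show how to compute $G/v$ and $c(v)$ in the three cases that the algorithm needs.

\paragraph{A vertex without loops.}
This is the step that~\cite{Bel14} performs at a hybrid node, carried out on lengths of intervals. The red slots of $v$ are cut into intervals in two ways, by in-edges and by out-edges. One scan of the two lists gives the common refinement. This is the list of red passages $ef$ through $v$, with their weights $x(ef)$. Along this list both $e$ and $f$ are non-decreasing. We obtain the blue list in the same way.

We merge the two lists twice, once by $(e,f)$ and once by $(f,e)$, identifying equal passages. The first merge gives, for each in-edge $e$, the ordered list of passages that replaces $e$ at its tail. The second gives the list that replaces each out-edge $f$ at its head.

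A match that lies entirely at $v$ is a single pair. Let $I^-(e)$ be the total blue weight of the in-edges before $e$, and let $I^+(e)=I^-(e)+y(e)$. Define $O^-(f)$ and $O^+(f)$ in the same way for out-edges. A red slot on the passage $ef$ crosses the blue slots that enter before $e$ and leave after $f$, and those that enter after $e$ and leave before $f$. Therefore
$$c(v)=\sum_{ef}x(ef)\Bigl(\max\{0,I^-(e)-O^+(f)\}+\max\{0,O^-(f)-I^+(e)\}\Bigr).$$
All of this takes $O(\deg(v))$ operations.

\paragraph{A thin vertex.}
Each color present has one in-edge and one out-edge at $v$. Either these are the same loop, and the color gives no passage through $v$, or neither is a loop, and it gives one. If the two colors share a loop, all pairs at $v$ lie on cycles. Otherwise a match that lies at $v$ is a single pair. In all cases $c(v)=x(v)y(v)$ if both colors are present and their in-edges and out-edges are in strictly opposite orders, and $c(v)=0$ if not. This takes $O(1)$ operations.

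\paragraph{A spiral.}
Suppose that $v$ has exactly one loop $\ell$, at most two other in-edges and at most two other out-edges. Let $h=x(\ell)$. Let $(p,p+h]$ be the red slots that leave by $\ell$, and $(q,q+h]$ those that arrive by $\ell$. One turn around the loop adds $s=q-p$ to a slot.

If $s=0$, the $h$ slots of the loop are fixed points, which we call \emph{closed strands}. No entering red strand then uses the loop. If $s>0$ there is no closed strand, and the entering slots that take the loop are those in $(p,\min\{q,p+h\}]$. Such a slot $j$ makes
$$k(j)=\lfloor(p+h-j)/s\rfloor+1$$
turns and leaves from slot $j+k(j)s$. There are at most $s$ such slots and they are consecutive, so $k(j)$ takes at most two values. The case $s<0$ is symmetric, and so is blue.

Hence there are $O(1)$ passages through $v$, each of the form $e\,\ell^kf$, and we find them and their weights with $O(1)$ operations. We can also compare two of them in $O(1)$ operations. For instance, $e\,\ell^kf$ and $e\,\ell^{k'}f'$ compare from the front as $f$ and $\ell$ do if $k<k'$, and as $f$ and $f'$ do if $k=k'$.

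To compute $c(v)$, take one red strand on a passage $e\,\ell^kf$ and one blue strand on a passage $e'\ell^{k'}f'$. Number their visits to $v$ by $j\in[0..k]$ and $j'\in[0..k']$. For each $d\in[-k'..k]$, the pairs with $j-j'=d$ form a sequence of successors. The red and blue edges at the two ends of this sequence are as follows.
$$
\text{in: }\begin{cases}(e,\ell)&d<0\\(e,e')&d=0\\(\ell,e')&d>0\end{cases}
\qquad\qquad
\text{out: }\begin{cases}(\ell,f')&d<k-k'\\(f,f')&d=k-k'\\(f,\ell)&d>k-k'\end{cases}
$$
The sequence is a whole match if and only if the two edges differ at both ends, and the same edges decide whether it is crossing. The answer is constant on each of at most five ranges of $d$. We add up the lengths of the crossing ranges and multiply by the red and blue weights of the two passages.

A closed strand of one color and a strand of the other color on $e\,\ell^kf$ form exactly one match. It is crossing if and only if exactly one of $e$ and $f$ comes before $\ell$ in its list. Two closed strands form a cycle and no match. Summing over the $O(1)$ combinations gives $c(v)$.

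\begin{lemma}
\label{lemma:cheap}
We can compute $c(v)$ and replace $G$ by $G/v$ in $O(\deg(v))$ operations if $v$ has no loop. We can do so in $O(1)$ operations if $v$ is thin, or if it has one loop, at most two other in-edges and at most two other out-edges.
\end{lemma}

\subsection{Shrinking the graph}
We now describe one \emph{round}, which passes from one block text to the next. For use in Section~\ref{sec:linear}, we allow some vertices to be \emph{frozen}. The others are \emph{free}, and every new vertex is free. Only free vertices are removed, and every removal adds its value $c(v)$ to a global counter.

An edge is \emph{inner} if both of its ends are free. Let $W$ be the total weight of the free vertices at the start of the round. The inner edges weigh at most $W$ in total. The round has four steps.

\paragraph{Step 1: separating the loops.}
We subdivide every inner edge and remove all the old free vertices. After the subdivisions these vertices have no loops and no two are adjacent, so Lemma~\ref{lemma:cheap} applies and the removals do not affect one another. The free weight is now at most $W$. A new vertex had one in-edge and one out-edge when it was created, so it ends up with at most one loop.

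\paragraph{Step 2: unwinding the spirals.}
Consider each free vertex $v$ whose loop $\ell$ has $w(\ell)>\frac34w(v)$. We bundle the in-edges before $\ell$, the in-edges after $\ell$, the out-edges before $\ell$ and the out-edges after $\ell$, skipping empty groups. We then remove $v$ as a spiral.

The new vertices weigh $2(w(v)-w(\ell))<w(v)$ in total. The passages through $v$ go from new vertices on its in-side to new vertices on its out-side, so no loop is created. After this step the free weight is at most $W$, and the loops at free vertices weigh at most $\frac34W$.

\paragraph{Step 3: pairing.}
We divide the free vertices into two sets $L$ and $R$ so that the edges from $L$ to $R$ carry at least a quarter of the weight of the inner edges that are not loops. For this we place the vertices one at a time, each opposite to the side to which it is already joined by the larger weight. At least half of the weight then goes between the two sides, and we name the sides according to the heavier direction.

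We subdivide all inner edges except those from $L$ to $R$. The vertices of $L$ now have no loops and are pairwise non-adjacent, and we remove them. Every passage created in this way starts at a new or frozen vertex. So the vertices of $R$ also have no loops and are pairwise non-adjacent, and we remove them next.

The remaining free vertices are those created by the subdivisions. If the inner edges weighed $A\leq W$, of which $A'\leq\frac34W$ was on loops, then the free weight is now at most
$$A'+\tfrac34(A-A')=\tfrac34A+\tfrac14A'\leq\tfrac{15}{16}W.$$

\paragraph{Step 4: cleaning.}
We remove every thin free vertex. By Lemma~\ref{lemma:remove} this changes no other excess, so one pass leaves no thin free vertex.

\paragraph{Cost.}
Let $\mu=\sum(1+\delta(v))$, summed over the free vertices at the start of the round. By Lemmas~\ref{lemma:remove} and~\ref{lemma:bundle}, the total excess never increases and the excess of a frozen vertex never decreases. The free vertices thus have total excess at most $\mu$ throughout the round.

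Recall that $\deg(v)\leq\delta(v)+4$. It follows that each of the first three steps creates $O(\mu)$ vertices, and that the free vertices always have total degree $O(\mu)$. Each batch of subdivisions, bundlings or removals costs at most a constant times this total degree, and so does the choice of $L$ and $R$.

\begin{lemma}
\label{lemma:round}
A round takes $O(1+\mu)$ operations and preserves the sum of $\cross(G)$ and the counter. It reduces the free weight from $W$ to at most $\frac{15}{16}W$ and leaves no thin free vertex. It does not increase the total excess. Frozen vertices keep their weights, and their excesses do not decrease.
\end{lemma}

Now take the graph of Lemma~\ref{lemma:reduction} with all vertices free. It has $O(n)$ vertices and total excess $O(n)$. After every round each vertex has excess at least one, so $\mu=O(n)$ at all times. After $O(\log N)$ rounds the weight is less than one. The graph is then empty, and the counter holds $2\,i(\alpha,\beta)$.

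\begin{theorem}
\label{theo:nlogN}
The geometric intersection number of two multicurves, given by normal coordinates on an ideal triangulation of an oriented surface with $n$ triangles, can be computed in $O(n\log N)$ operations.
\end{theorem}

\section{Computation in linear time}
\label{sec:linear}
Theorem~\ref{theo:nlogN} charges every coordinate for the bits of the longest one. To avoid this, we keep each vertex frozen until the number of remaining stages equals its own number of bits.

\subsection{Freeing the vertices by level}
Let $G$ be any band graph, with vertex set $V$. We write $\deg_0$ and $\delta_0$ for the initial degrees and excesses. The \emph{level} $\lambda(v)\geq1$ of a vertex $v\in V$ is the number of binary digits of $w(v)$, so that $w(v)<2^{\lambda(v)}$.

We sort $V$ by level as follows. We repeatedly halve a copy of each weight, and move a vertex from the working list to the output list when its copy reaches zero. This takes $O(\sum_v\lambda(v))$ operations and $O(|V|)$ cells.

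Initially all vertices are frozen. For $k$ from the largest level down to $1$, \emph{stage} $k$ frees the vertices of $V$ that have level $k$ and then runs eleven rounds. After stage $1$ we run further rounds until the graph is empty. By Lemma~\ref{lemma:round}, the counter then holds the initial value of $\cross(G)$.

\paragraph{The stages.}
Let $V_k$ be the set of vertices of $V$ with level at least $k$. During stage $k$ the frozen vertices are those of $V\setminus V_k$. Each of them has at least its initial excess, and the total excess is at most its initial value. Hence the free vertices have total excess at most $\sum_{v\in V_k}\delta_0(v)$.

At the start of a round, each free vertex either has just been freed or has excess at least one. Therefore
$$\mu\leq|V_k|+2\sum_{v\in V_k}\delta_0(v)=O\Bigl(\sum_{v\in V_k}\deg_0(v)\Bigr).$$
A vertex $v$ belongs to $V_k$ for $\lambda(v)$ values of $k$. So all the stages together take $O(\sum_v\deg_0(v)\lambda(v))$ operations.

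\paragraph{The final rounds.}
Since $(15/16)^{11}<1/2$, each stage at least halves the free weight. A vertex $v$ still has its initial weight when it is freed, and $\lambda(v)$ stages are run from that moment on. After stage $1$ the weight of the whole graph is thus at most
$$\sum_{v\in V}w(v)\,2^{-\lambda(v)}\leq|V|.$$
From $\delta(v)\leq2w(v)-2$ we get $\mu\leq2W$ in every round. The costs of the final rounds are therefore bounded by a geometric series with sum $O(|V|)$.

\paragraph{Space.}
Let $m$ be the initial number of edges. At all times there are $O(m)$ vertices and the total excess is $O(m)$, so there are $O(m)$ edges. Weights and numbers of turns are at most the initial total weight. The counter is at most the initial number of pairs, which is at most the square of that weight.

\begin{lemma}
\label{lemma:linear}
Given a band graph $G$ with $m$ edges and total weight $W$, we can compute $\cross(G)$ in $O\bigl(\sum_v\deg(v)\log(1+w(v))\bigr)$ operations, using $O(m)$ cells of $O(\log(1+W))$ bits.
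\end{lemma}

\subsection{Completing the computation}
In the graph of Lemma~\ref{lemma:reduction}, every degree is at most four and every edge $e$ of $\Gamma$ gives at most two vertices, of weight $x_e+y_e$. The sum in Lemma~\ref{lemma:linear} is then $O(b)$, and we obtain our main result.

\begin{theorem}
\label{theo:main}
Let two multicurves be given by normal coordinates $x$ and $y$ on an ideal triangulation of an oriented surface with $n$ triangles. Their geometric intersection number can be computed deterministically in
$$O(b)=O\Bigl(\sum_e\log(2+x_e+y_e)\Bigr)$$
operations, using $O(n)$ cells of $O(\log N)$ bits.
\end{theorem}

\section{Applications}
\label{sec:applications}
On a closed surface, an isotopy class has many normal representatives. The usual coordinates there are those of Dehn and Thurston~\cite{PH92}, which consist of a crossing number and a twist for each curve of a pants decomposition. Lemma~\ref{lemma:linear} does not require the band graph to be embedded in a surface. We use this freedom in Appendix~\ref{sec:closed} to prove the following.

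\begin{theorem}
\label{theo:closed}
Let two multicurves on a closed oriented surface of genus $g\geq2$ be given by Dehn-Thurston coordinates for the same pants decomposition, with $b$ bits in total. Their geometric intersection number can be computed deterministically in $O(b)$ operations, using $O(g)$ cells. The integers involved have $O(\log N)$ bits, where $N$ is $g$ plus the sum of the absolute values of the coordinates.
\end{theorem}

In both settings we can thus decide with $O(b)$ operations whether two multicurves can be made disjoint, and in particular whether two distinct vertices of the curve graph are adjacent.

As a by-product, the algorithm also counts the components of a normal multicurve in $O(b)$ operations, compared with $O(nb)$ in~\cite{EN13}. We run it with no blue weight. A cycle of the red permutation disappears only as a fixed point on a loop, during the removal of a thin vertex or of a spiral with $s=0$. We add up the weights of these loops and divide by two, since each component is traced once in each direction. This count does not depend on whether the vertices of the triangulation are punctures, so it also applies to closed oriented surfaces.

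\appendix
\section{Closed surfaces}
\label{sec:closed}
We prove Theorem~\ref{theo:closed}. We draw both multicurves along one graph, whose edges may cross on the surface. We then check that two lifts still meet in a connected set, which is the property used in Section~\ref{sec:reduction}.

\subsection{Building the graph}
The surface $S$ is cut into pairs of pants by $3g-3$ curves, the \emph{cuffs}. We give $S$ a hyperbolic metric in which the cuffs are geodesics of equal length.

A pair of pants with boundary circles $1,2,3$ has six isotopy classes of essential simple arcs, one for each unordered choice of two circles, possibly equal. Let $a_{ij}$ be the geodesic representative that is perpendicular to the boundary. For $\{i,j,k\}=\{1,2,3\}$, the arc $a_{ii}$ crosses $a_{jk}$ once and $a_{jj}$ twice. There are no other crossings.

Each boundary circle carries four ends of arcs, which we call \emph{feet}. By symmetry they are equally spaced. We choose the gluings so that the feet from the two sides of a cuff alternate.

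Let $\Gamma$ be the graph whose vertices are the feet, and whose edges are the arcs and the eight segments of each cuff. The points where two arcs cross are not vertices. Every vertex has degree three, and the orientation of $S$ gives it a cyclic order.

\subsection{Computing the weights}
By Dehn's theorem~\cite{PH92}, a multicurve can be isotoped into the following form. It meets each pair of pants in parallel copies of pairwise disjoint arcs $a_{ij}$. It meets a thin annulus around each cuff either in disjoint arcs that join the two sides, or in copies of the cuff. If it crosses the three boundary circles of a pair of pants $m_1$, $m_2$ and $m_3$ times, the multiplicities of the arcs are
$$x_{ii}=\max\Bigl\{0,\frac{m_i-m_j-m_k}{2}\Bigr\},\qquad
x_{ij}=\max\Bigl\{0,\min\Bigl\{m_i,m_j,\frac{m_i+m_j-m_k}{2}\Bigr\}\Bigr\}.$$

In each annulus we direct the arcs from a chosen side to the other. We pull them tight, so that each runs monotonically along the cuff from one foot to another. Two of them cannot run along the same segment in opposite directions. If they did, they would have lifts to the universal cover of the annulus whose ends come in opposite orders on the two sides, and they would cross.

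The weight of a segment is therefore the absolute value of the signed number of strands along it. At each foot, this signed number changes by the multiplicity of the arc that ends there, with a sign given by the side. The signed number on one chosen segment is the twist coordinate.\footnote{Other conventions place the ends of the arcs at other fixed positions on the cuff. Sliding the ends changes the twist by a combination of the multiplicities of those arcs with bounded coefficients, so the conversion takes $O(1)$ operations per cuff.} If the multicurve does not cross the cuff, the twist is the number of copies of the cuff, and this is the weight of all eight segments.

We thus get the weights $x$ and $y$ of all edges of $\Gamma$ in $O(g)$ operations. Each weight depends on $O(1)$ coordinates and is at most a constant times the largest of them in absolute value. Each coordinate affects $O(1)$ weights. So the weights have $O(b)$ bits in total.

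Each multicurve follows $\Gamma$ without U-turns and without crossing itself. The construction of Section~\ref{sec:reduction} then gives a band graph $G$ whose red and blue permutations follow $\alpha$ and $\beta$.

\subsection{Counting the linked lifts}
The lifts of the cuffs, which we call \emph{lines}, cut the hyperbolic plane into \emph{regions}. Lines and regions are the nodes of a tree in which each line is adjacent to the regions on its two sides.

A lift of a component, drawn along $\Gamma$, either is a line or follows a bi-infinite simple path in this tree. In the second case it crosses each region along the common perpendicular of two lines, and on each line it runs from one foot to another. Its deck transformation fixes no node of the tree, so its ends are not those of a line. The lines it visits are then exactly those that separate its ends. In both cases the lift is an embedded curve determined by its ends. Two lifts with a common end therefore coincide. They are not linked and give no finite match.

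Now take a red lift and a blue lift with different ends. The nodes of the tree that both visit form a path $P$.
\begin{enumerate}
\item If $P$ is empty, the lifts are disjoint.
\item If $P$ is a single region, they meet in at most one point, where two arcs cross.
\item Otherwise $P$ contains a line. In a region between two lines of $P$, both lifts use the same perpendicular. In a region at an end of $P$, they use different perpendiculars to one line, and these are disjoint. On a line of $P$ they occupy two intervals, whose intersection is connected and contains the foot of any perpendicular they share there. So the lifts are disjoint or meet in one path. This path is finite because the ends differ, and it contains an edge because vertices have degree three.
\end{enumerate}

Two embedded curves with four distinct ends and a connected intersection are linked if and only if one passes there from one side of the other to the opposite side. As in Section~\ref{sec:reduction}, each orbit of couples that share a finite path gives two matches, which are crossing exactly when the lifts are linked, and every match arises in this way. The other linked couples are those of case~2. They give one orbit for each choice of a crossing of two arcs, a red strand on one of them and a blue strand on the other. Hence
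$$i(\alpha,\beta)=\frac{\cross(G)}{2}+\sum_{\text{pants}}\Bigl(\sum_{i}(x_{ii}y_{jk}+x_{jk}y_{ii})+2\sum_{i\neq j}x_{ii}y_{jj}\Bigr),$$
where $\{j,k\}=\{1,2,3\}\setminus\{i\}$ in the first inner sum, and the second inner sum is over ordered couples $(i,j)$. The sum over the pants takes $O(g)$ operations, and Lemma~\ref{lemma:linear} gives $\cross(G)$ in $O(b)$ operations and $O(g)$ cells. This proves Theorem~\ref{theo:closed}.

\end{document}
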